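\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\defi}[1]{\textsf{#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title{Beauville's Conjecture up to ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\alpha\colon X\to Y$ be a cover of degree $r$ and ramification degree $b$ of a curve of genus $h\geq 2$. Beauville's Conjecture predicts that $\alpha_*V$ is stable for a general vector bundle $V$. We prove, for every cover, that the semistability inequalities for $\alpha_*V$ hold up to an additive error of at most $b/(2r(h-1))$ in the degree. We obtain semistability itself under an explicit condition on $b$ and $\gcd(r,\chi(V))$. In the other direction, we show that the infinitesimal form of the conjecture is false over every curve of genus $2$.
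\end{abstract}

\maketitle

\section{Introduction}

Pushing forward along a cover is one of the few ways to write down vector bundles of high rank on a curve. In connection with generalized theta functions, Beauville \cite{b00} (see also \cite[Conjecture 6.5]{b06}) proposed that it generically produces stable bundles.

\begin{conj}[Beauville]\label{conj}
Let $\alpha\colon X\to Y$ be a finite map of smooth irreducible projective curves. For a general vector bundle $V$ on $X$, the bundle $\alpha_*V$ is semistable when $Y$ has genus $1$, and stable when $Y$ has genus at least $2$.
\end{conj}

\noindent Coskun, Larson, and Vogt \cite{clv} proved this for general covers. This paper is about \emph{arbitrary} covers. We do not settle the conjecture. We bound its possible failure in terms of the ramification alone, prove new cases of semistability, and show that first-order deformation theory cannot prove it.

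\subsection*{Statement of results}
We work over the complex numbers. Throughout, $\alpha\colon X\to Y$ is a finite map of degree $r$ between smooth irreducible projective curves of genera $g$ and $h$, and $b$ is the degree of its ramification divisor. The \defi{slope} of a vector bundle $E$ is $\mu(E)=\deg E/\rk E$. When $h\geq 2$ we set
\[q=\frac{b}{2g-2}=\frac{b}{b+2r(h-1)}<1,\]
the proportion of the canonical degree of $X$ that comes from ramification.

\begin{thm}\label{thm:main}
Let $\alpha\colon X\to Y$ be any cover with $h\geq 2$, and let $V$ be a general vector bundle on $X$ of any rank $s$ and any degree.
\begin{enumerate}
\item Every subbundle $F\subset\alpha_*V$ satisfies
\[\deg F-\mu(\alpha_*V)\rk F\ \leq\ \frac{q}{1-q^2}\ \leq\ \frac{b}{2r(h-1)}.\]
\item For every integer $j\geq 1$, every nonzero subbundle $F\subset\alpha_*V$ satisfies
\[\mu(F)-\mu(\alpha_*V)\ \leq\ \frac1s\left(\frac jr+\frac{q^{2j}}{(1-q^2)^2}\right).\]
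\item Let $w=r/\gcd(r,\chi(V))$. If $(w-1)b\leq 2g-2$, then $\alpha_*V$ is semistable.
\end{enumerate}
\end{thm}

\begin{rem}
The error in (1) is an error in the degree, and it does not grow with the ranks of $F$ and $V$. If $\alpha$ is branched over $n\geq1$ points, with arbitrary degree and monodromy, then $b<nr$. The error is then less than $n/(2h-2)$, and (3) applies as soon as $(w-2)n\leq 2h-2$. Part (2) bounds the excess slope by $O(\log r/rs)$ when $q$ stays away from $1$, and by $O(1/rs)$ when $b\leq r^{1-\epsilon}$ for a fixed $\epsilon>0$.
\end{rem}

The proof of Theorem \ref{thm:main} is global on the Jacobian of $X$. A more obvious plan would be to show that, whenever $\alpha_*L$ is unstable, some first-order deformation of the line bundle $L$ destroys its Harder--Narasimhan filtration. Our second theorem shows that this statement is false, even in a case covered by Theorem \ref{thm:main}(3).

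\begin{thm}\label{thm:first}
Let $Y$ be any curve of genus $2$, and let $m\geq 12$ be even. There are a cover $\alpha\colon X\to Y$ with $r=2m^2$ and $b=3r(m-3)$, and a line bundle $L$ on $X$, with the following properties.
\begin{enumerate}
\item There is an exact sequence $0\to F\to\alpha_*L\to Q\to 0$, where $F$ and $Q$ are semistable of rank $m^2$ and slopes $1-\frac2m$ and $\frac2m$, respectively.
\item The destabilizing subbundle $F$ extends along every first-order deformation of $L$.
\item A general line bundle of the same degree as $L$ has semistable pushforward.
\end{enumerate}
\end{thm}

\noindent Thus a nowhere dense Harder--Narasimhan stratum in $\Pic X$ can have all of $H^1(\O_X)$ as a tangent space. The gap $\mu(F)-\mu(Q)$ tends to $1$, which is optimal (see Remark \ref{rem:gap}).

\subsection*{History of the problem}
Beauville \cite{b00} proved his conjecture for \'etale covers, for covers whose degree is small compared with the genus, and for line bundles whose Euler characteristic is close to zero. Earlier, Beauville, Narasimhan, and Ramanan \cite{bnr} had realized the general bundle on $Y$ as the pushforward of a line bundle from a spectral cover. Mehta and Pauly \cite{mp} proved an analogue for the Frobenius morphism.

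Coskun, Larson, and Vogt \cite{clv} proved the conjecture for the general member of each component of the Hurwitz space of $Y$, by specializing to a nodal cover whose normalization is \'etale. Their recent survey \cite{survey} lists the case of arbitrary covers as open.

For $b=0$, Theorem \ref{thm:main} recovers semistability in the \'etale case. For line bundles with $w=2$, the hypothesis of (3) is automatic, and the conclusion also follows from Raynaud's theorem \cite{raynaud} on theta divisors of rank $2$ bundles. The relation between first-order obstructions and global generation that underlies Theorem \ref{thm:first} was used by Landesman and Litt \cite{ll} for isomonodromic deformations.

\subsection*{Strategy}
Theorem \ref{thm:main} reduces to the case of line bundles. Fix $t\in\qq$, and let $\Phi(d)$ be the largest value of $\deg F-t\rk F$ among subsheaves $F\subset\alpha_*L$, for $L$ general of degree $d$. The differences $a_d=\Phi(d)-\Phi(d-1)$ pass from $0$ to $1$ as $d$ increases. We show that they do so quickly: the ratio $a_d/(1-a_d)$ is multiplied by at least $q^{-2}$ at each step (Proposition \ref{prop:odds}).

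To see this, we spread out a maximizing subsheaf $F$ and its quotient over $Y\times\Pic^dX$. Their second Chern characters add up to minus the theta class. We then restrict to curves along which $L$ moves together with a point $x\in X$, and give the quotient $F\to L|_x$ the parabolic weight $a_d$. Bogomolov's inequality forces $F$ to carry a definite share of the theta class. The same holds for the quotient, and comparing the two shares gives the proposition.

For Theorem \ref{thm:first}, we take $X$ to be a complete intersection in $Y\times\Pic^0Y$, chosen so that $F$ and $Q$ are built from Raynaud's bundles. The obstruction vanishes because $y$ is a base point of $\omega_Y(y)$.

\section{Preliminaries}

\subsection{Basic facts}\label{sec:basic}
The Riemann--Hurwitz formula reads $g-1=r(h-1)+b/2$. For a line bundle $L$ of degree $d$ on $X$, Riemann--Roch and relative duality give
\[\deg\alpha_*L=d-b/2\qquad\text{and}\qquad(\alpha_*L)^\vee\simeq\alpha_*(L^{-1}\otimes\omega_{X/Y}).\]
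The duality pairing is multiplication followed by the trace.

For a vector bundle $E$ on $Y$ and $t\in\qq$, put
\[\deg_tE=\deg E-t\rk E\qquad\text{and}\qquad\Phi_t(E)=\max_{F\subset E}\deg_tF.\]
The maximum is over all subsheaves, including $0$, and is attained at a term of the Harder--Narasimhan filtration. So $E$ is semistable exactly when $\Phi_{\mu(E)}(E)=0$. Passing from a subbundle to its annihilator shows that
\begin{equation}\label{eq:dual}
\Phi_{-t}(E^\vee)=\Phi_t(E)-\deg_tE.
\end{equation}
The function $\Phi_t$ is upper semicontinuous in families, and the Harder--Narasimhan filtrations form a family over a dense open subset of any integral base \cite[\S 2.3]{hl}.

\subsection{A consequence of Bogomolov's inequality}
For a sheaf $G$ and a $\qq$-divisor class $N$ on a smooth projective variety, write $\ch^N(G)=\ch(G)e^{-N}$. Bogomolov's inequality \cite[Theorem 3.4.1]{hl} says that a torsion-free sheaf $G$ on a surface which is slope semistable for an ample class satisfies
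\[\ch_2^N(G)\leq\frac{\ch_1^N(G)^2}{2\rk G}.\]
The difference of the two sides does not depend on $N$. Our use of this inequality on fibered surfaces is in the spirit of Moriwaki \cite{moriwaki}.

\begin{lem}\label{lem:bog}
Let $S$ be a smooth projective surface, and let $f_1,f_2$ be the classes of the fibers of two maps from $S$ onto curves, with $f_1\cdot f_2>0$. Let $G$ be a vector bundle on $S$. Suppose that every saturated subsheaf $G'\subset G$ satisfies
\[\ch_1^N(G')\cdot f_1\leq 0\qquad\text{and}\qquad\ch_1^N(G')\cdot f_2\leq\ch_1^N(G)\cdot f_2.\]
Then $\ch_2^N(G)\leq 0$.
\end{lem}

\begin{proof}
Refine the Harder--Narasimhan filtration for $f_1$ to a filtration by saturated subsheaves with $f_1$-stable factors $G_1,G_2,\dots$. Put $c_i=\ch_1^N(G_i)$ and $\nu_i=c_i\cdot f_1/\rk G_i$, and set $\nu_0=0$. By the first hypothesis, $\nu_0\geq\nu_1\geq\nu_2\geq\cdots$.

Let $H$ be ample. The $f_1$-slopes of subsheaves of $G_i$ form a discrete set, and their $H$-slopes are bounded above. Hence $G_i$ is stable for the ample class $f_1+\epsilon H$ when $\epsilon>0$ is small. By Bogomolov's inequality and the Hodge index theorem,
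\[\ch_2^N(G_i)\leq\frac{c_i^2}{2\rk G_i}\leq\frac{\nu_i\,(c_i\cdot f_2)}{f_1\cdot f_2}.\]
Summing by parts gives
\[(f_1\cdot f_2)\ch_2^N(G)\leq\sum_{i\geq1}(\nu_i-\nu_{i-1})\sum_{j\geq i}c_j\cdot f_2.\]
Each inner sum is nonnegative by the second hypothesis.
\end{proof}

We need a parabolic version. Let $\Gamma\subset S$ be a smooth irreducible curve, let $G\to M$ be a surjection onto a line bundle on $\Gamma$, and let $0<a\leq1$ be rational. For a saturated subsheaf $G'\subset G$, set
\[c(G')=\begin{cases}\ch_1^N(G')-a\Gamma&\text{if }G'\to M\text{ is nonzero},\\ \ch_1^N(G')&\text{otherwise.}\end{cases}\]

\begin{lem}\label{lem:par}
With $S,f_1,f_2$ as in Lemma \ref{lem:bog}, suppose that every saturated subsheaf $G'\subset G$ satisfies $c(G')\cdot f_1\leq0$ and $c(G')\cdot f_2\leq c(G)\cdot f_2$. Then
\begin{equation}\label{eq:par}
\ch_2^N(G)-a(\deg M-N\cdot\Gamma)+\frac{a^2}{2}\,\Gamma^2\leq0.
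\end{equation}
\end{lem}

\begin{proof}
We use the standard passage to a ramified cover (compare \cite{biswas}). Write $a=i/n$. Choose local equations for $\Gamma$ on a finite open cover of $S$, and adjoin their $n$th roots to the function field. Normalizing and resolving equivariantly gives a generically finite Galois map $\sigma\colon S'\to S$ from a smooth projective surface, with $\sigma^*\Gamma=n\Gamma'$ for an effective divisor $\Gamma'$. Put $D=i\Gamma'=a\,\sigma^*\Gamma$, and consider the Galois-equivariant vector bundle
\[G^*=\ker\left(\sigma^*G\to\sigma^*M|_D\right).\]
The sheaf $\sigma^*M|_D$ has $\ch_1=D$ and $\ch_2=a\deg\sigma\deg M-D^2/2$. Therefore $\ch_2^{\sigma^*N}(G^*)$ is $\deg\sigma$ times the left side of \eqref{eq:par}.

It remains to check the hypotheses of Lemma \ref{lem:bog} for $G^*$ and the classes $\sigma^*f_1,\sigma^*f_2,\sigma^*N$. It is enough to do this for the terms of the two Harder--Narasimhan filtrations. Such a term $G''$ is Galois-invariant, so it agrees generically with $\sigma^*G'$ for a saturated subsheaf $G'\subset G$. Away from finitely many points of $S$, the sheaf $G'$ is a subbundle, the map $G'\to M$ is surjective or zero, and $G''=\sigma^*G'\cap G^*$. The quotient $\sigma^*G'/G''$ there is $\sigma^*M|_D$ or zero, accordingly. General fibers avoid these finitely many points, so
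\[\ch_1^{\sigma^*N}(G'')\cdot\sigma^*f_k=(\deg\sigma)\,c(G')\cdot f_k\qquad(k=1,2).\]
The required inequalities are thus the ones we assumed.
\end{proof}

\subsection{Raynaud's bundles}\label{sec:raynaud}
In this subsection $Y$ has genus $2$. Fix $y_0\in Y$, let $A=\Pic^0Y$ with theta divisor $\Theta$, and let $\iota\colon Y\to A$ be $y\mapsto\O_Y(y-y_0)$. Let $p\colon Y\times A\to Y$ be the projection, with fiber class $f$. Let $P$ be the Poincar\'e bundle on $Y\times A$, trivial on $\{y_0\}\times A$. We say that a line bundle on $Y\times A$ has \defi{type} $(m,n,e)$ if its numerical class is $m\Theta+nP+ef$.

Write $[i,j]$ for the pullback of $\Theta$ under $(y,u)\mapsto i\,\iota(y)+ju$. Recall that $\deg\iota^*\Theta=2$, and that $\iota^*\O_A(t_u^*\Theta-\Theta)\simeq u^{-1}$, where $t_u$ is translation by $u$ \cite[\S 11.3]{bl}. By the theorem of the cube,
\begin{equation}\label{eq:type}
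[i,j]\ \text{ has type }\ (j^2,-ij,2i^2).
\end{equation}
The following computation goes back to Mukai \cite{mukai} and Raynaud \cite{raynaud}.

\begin{lem}\label{lem:raynaud}
Let $B$ have type $(m,n,e)$ with $m\geq2$, and put $\mu=e-2n^2/m$. Then $p_*B$ is semistable of rank $m^2$ and slope $\mu$, and the higher direct images vanish. If $\mu>3$, then $B$ is ample and globally generated.
\end{lem}

\begin{proof}
By \eqref{eq:type}, the class of $B$ is $\frac1m[-n,m]+\mu f$. Choose a connected \'etale cover $Y'\to Y$, say of degree $k$, on which $\iota=m\xi$ for some $\xi\colon Y'\to A$. Pull $B$ back to $Y'\times A$, and then along the automorphism $(y,u)\mapsto(y,u+n\xi(y))$. The result has the numerical class of an exterior product, and hence is one. Write it as $B'\boxtimes B''$, where $\deg B'=k\mu$ and $B''\equiv m\Theta$. So the pullback of $Rp_*B$ to $Y'$ is $B'\otimes H^0(B'')$, which proves the first assertion.

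The map $(y,u)\mapsto(y,mu-n\iota(y))$ is finite, so $B$ is ample if $\mu>0$. If $\mu>3=2h-1$, the semistable bundle $p_*B$ is globally generated. Since $m\geq2$, the map $p^*p_*B\to B$ is surjective.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Assume $h\geq2$. We first treat line bundles, for which we can use the slightly smaller constant
\[q_0=\frac{b}{2g}.\]
Fix $t\in\qq$. For a general line bundle $L$ of degree $d$, set
\[\Phi(d)=\Phi_t(\alpha_*L),\qquad\Psi(d)=\Phi_{-t}((\alpha_*L)^\vee),\qquad a_d=\Phi(d)-\Phi(d-1).\]
Since $\alpha_*L(-x)$ has colength one in $\alpha_*L$, we have $0\leq a_d\leq1$. By \eqref{eq:dual}, we have $\Psi(d)-\Psi(d+1)=1-a_{d+1}$. Twisting by pullbacks from $Y$ shows that $\Phi(d)=0$ for $d\ll0$ and $\Psi(d)=0$ for $d\gg0$. Hence
\begin{equation}\label{eq:sums}
\Phi(d)=\sum_{i\leq d}a_i\qquad\text{and}\qquad\Psi(d)=\sum_{j>d}(1-a_j).
\end{equation}

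Let $J=\Pic^dX$, fix $x_0\in X$, and let $\cP$ be the Poincar\'e bundle on $X\times J$, trivial on $\{x_0\}\times J$. Put $\cE=(\alpha\times1)_*\cP$. Let $W\subset J$ be a translate of the Abel--Jacobi curve. For a sheaf $\cG$ on $Y\times J$, define
\[\theta_t(\cG)=-\int_{Y\times W}\ch_2^{\,t[\{y\}\times J]}(\cG).\]
By \cite[Chapter VIII, \S 2]{acgh}, we have $c_1(\cP)=d\eta+\gamma$. Here $\eta$ is the class of a point of $X$, and $\gamma\in H^1(X)\otimes H^1(J)$ satisfies $\gamma^2=-2\eta\Theta_J$. Since $\Theta_J\cdot W=g$, Grothendieck--Riemann--Roch gives
\begin{equation}\label{eq:budget}
\theta_t(\cE)=g.
\end{equation}

Call a saturated subsheaf $\cF\subset\cE$ \defi{maximizing} if its restriction $F$ to a general fiber $Y\times\{L\}$ has $\deg_tF=\Phi(d)$. One exists, by the relative Harder--Narasimhan filtration.

We will pull back $\cF\subset\cE$ to $Y\times C$ along a general translate of a map $C\to J$ from a smooth curve. The family of all translates is a smooth map $C\times\Pic^0X\to J$. By generic flatness, the pullback along a general translate is therefore compatible with Chern characters, and it is a saturated subsheaf of the pullback of $\cE$. In particular it is reflexive, hence a vector bundle on the surface $Y\times C$.

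\begin{prop}\label{prop:share}
Let $\cF\subset\cE$ be maximizing, and suppose that $a=a_d$ is positive. Then
\[\theta_t(\cF)\geq g\cdot\frac{a}{a+q_0(1-a)}.\]
\end{prop}

\begin{proof}
Let $\lambda=a+q_0(1-a)$, and write $\lambda=i/n$ with $i,n$ positive integers. We restrict to a curve along which $L$ moves like $\O_X(\lambda x)$. Pulling back multiplication by $n$ on $\Pic^0X$ and taking a component, we obtain a connected \'etale cover $\rho\colon C\to X$ and a map $\xi\colon C\to\Pic^0X$ with $\xi(z)^{\otimes n}\simeq\O_X(\rho(z)-x_0)$. Let $e=\deg\rho$. For a general $L_0\in J$, define
\[\psi\colon C\to J,\qquad z\mapsto L_0\otimes\xi(z)^{\otimes i}.\]
Multiplication by an integer $k$ acts by $k$ on $H^1$ and by $k^2$ on $H_2$. Moreover, $\gamma$ has degree $-2g$ on the graph of the Abel--Jacobi map. It follows that
\begin{equation}\label{eq:curve}
\psi_*[C]=e\lambda^2[W]\qquad\text{and}\qquad\deg(\rho,\psi)^*\cP=e(d-2g\lambda).
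\end{equation}

Let $S=Y\times C$, with $f_1=[\{y\}\times C]$ and $f_2=[Y\times\{z\}]$. Let $\Gamma\subset S$ be the graph of $\alpha\circ\rho$, so that
\[\Gamma\cdot f_1=er,\qquad\Gamma\cdot f_2=1,\qquad\Gamma^2=-2er(h-1).\]
Write $G\subset E$ for the pullback of $\cF\subset\cE$ to $S$. Evaluation at $\rho(z)$ gives a map from $E$ to the line bundle $(\rho,\psi)^*\cP$ on $\Gamma$. On the fiber over $z$, its kernel is $\alpha_*L(-x)\subset\alpha_*L$, where $L=\psi(z)$ and $x=\rho(z)$. For general $z$, both $L$ and $L(-x)$ are general. Let $M$ be the image of $G$ under the evaluation map. It is nonzero because $\Phi(d-1)<\Phi(d)$. So $M$ is a line bundle on $\Gamma$ with
\[\deg M\leq e(d-2g\lambda).\]

We apply Lemma \ref{lem:par} to $G\to M$, with weight $a$ and $N=tf_1-eaf_2$. Let $G'\subset G$ be saturated of rank $k$.

First restrict to $\{y\}\times C$, for a general $y$ with preimages $x_1,\dots,x_r$. There $E$ is a direct sum of line bundles $P_1,\dots,P_r$ of degree zero. If $G'\to M$ is nonzero, we use $c_1(G')\cdot f_1\leq0$ to get
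\[c(G')\cdot f_1\leq kea-aer\leq0.\]
If $G'\to M$ is zero, the restriction of $G'$ lies in $\bigoplus P_j(-\rho^*x_j)$, which is semistable of slope $-e$. In that case
\[c(G')\cdot f_1\leq-ke+kea\leq0.\]

Next let $F'\subset\alpha_*L$ be the restriction of $G'$ to a general fiber $Y\times\{z\}$. We have $c(G)\cdot f_2=\Phi(d)-a$. If $G'\to M$ is nonzero, then
\[c(G')\cdot f_2=\deg_tF'-a\leq\Phi(d)-a.\]
If $G'\to M$ is zero, then $F'\subset\alpha_*L(-x)$, and
\[c(G')\cdot f_2=\deg_tF'\leq\Phi(d-1)=\Phi(d)-a.\]

The hypotheses of Lemma \ref{lem:par} therefore hold. By \eqref{eq:curve},
\[\ch_2^N(G)=-e\lambda^2\theta_t(\cF)+ea\,\Phi(d),\]
and $N\cdot\Gamma=e(tr-a)$. Dividing \eqref{eq:par} by $e$, we obtain
\[\lambda^2\theta_t(\cF)\geq2ag\lambda-a\bigl(d-tr-\Phi(d)\bigr)-a^2\bigl(r(h-1)+1\bigr).\]
Now $d-tr-b/2=\deg_t\alpha_*L\leq\Phi(d)$, and $r(h-1)+1=g-b/2$. Hence
\[\lambda^2\theta_t(\cF)\geq2ag\lambda-a\Bigl(\frac b2+a\bigl(g-\frac b2\bigr)\Bigr)=2ag\lambda-ag\lambda=ag\lambda,\]
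as claimed.
\end{proof}

\begin{prop}\label{prop:odds}
For every $d$,
\[a_d(1-a_{d+1})\leq q_0^2\,(1-a_d)\,a_{d+1}.\]
\end{prop}

\begin{proof}
Put $a=a_d$ and $a'=1-a_{d+1}$. We may assume that both are positive. Let $\cF\subset\cE$ be maximizing, with quotient $\cQ$.

The isomorphism $J\to\Pic^{b-d}X$ given by $L\mapsto L^{-1}\otimes\omega_{X/Y}$ identifies $\cE^\vee$ with the pushforward of the normalized Poincar\'e bundle in degree $b-d$. It preserves the class of the Abel--Jacobi curve, because $-1$ acts trivially on $H_2$. By \eqref{eq:dual}, the subsheaf $\cQ^\vee\subset\cE^\vee$ is maximizing for the parameter $-t$, and the corresponding difference is $\Psi(d)-\Psi(d+1)=a'$. So Proposition \ref{prop:share} applies to both $\cF$ and $\cQ^\vee$.

Take $W$ to be a general translate, and let $Q$ be the restriction of $\cQ$ to $Y\times W$. It is torsion-free, and $\cQ^\vee$ restricts to $Q^\vee$. Since $Q$ has finite colength in $Q^{\vee\vee}$, we get $\theta_{-t}(\cQ^\vee)\leq\theta_t(\cQ)$. Together with \eqref{eq:budget}, this gives
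\[\frac{a}{a+q_0(1-a)}+\frac{a'}{a'+q_0(1-a')}\leq\frac{\theta_t(\cF)+\theta_t(\cQ)}{g}=1.\]
Clearing denominators yields $aa'\leq q_0^2(1-a)(1-a')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose first that $V=L$ is a line bundle of degree $d$. Since $q_0<1$, Proposition \ref{prop:odds} shows that the sequence $a_i$ is nondecreasing. We claim that
\[a_i(1-a_j)\leq q_0^{2(j-i)}\qquad\text{for }i<j.\]
This is clear if $a_i=0$ or $a_j=1$. Otherwise $a_i,\dots,a_j$ lie strictly between $0$ and $1$, and iterating Proposition \ref{prop:odds} gives $a_i/(1-a_i)\leq q_0^{2(j-i)}a_j/(1-a_j)$, which implies the claim. Summing and using \eqref{eq:sums}, we find that
\begin{equation}\label{eq:product}
\Phi(d)\,\Psi(d')\leq\frac{q_0^{2(d'-d+1)}}{(1-q_0^2)^2}\qquad\text{for all }d'\geq d.
\end{equation}

Take $t=\mu(\alpha_*L)$. Then $\Phi(d)=\Psi(d)$, so $\Phi(d)\leq q_0/(1-q_0^2)$. This is the first inequality of (1), with $q_0$ in place of $q$. The second inequality of (1) holds because $q/(1-q)=b/(2r(h-1))$.

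For the same $t$, the denominator of $t$ is $w$, so each $a_i$ is a multiple of $1/w$. If $\alpha_*L$ is not semistable, then $\Phi(d)$ and $\Psi(d)$ are positive. By \eqref{eq:sums} and monotonicity, $a_d$ and $1-a_{d+1}$ are then at least $1/w$. Proposition \ref{prop:odds} gives $1\leq(w-1)q_0$. So $\alpha_*L$ is semistable whenever $(w-1)q_0<1$.

Finally, take $t=\mu(\alpha_*L)+j/r$. By \eqref{eq:dual}, we have $\Psi(d+j-1)\geq1$. Every nonzero subbundle $F\subset\alpha_*L$ has $\mu(F)-t\leq\Phi(d)$, so \eqref{eq:product} gives (2), again with $q_0$ in place of $q$.

For rank $s$, we adapt Beauville's reduction to line bundles \cite{b00}. As in \cite{clv}, factor $\alpha$ as $X\to Y'\to Y$, where $Y'\to Y$ is \'etale and $X\to Y'$ is surjective on fundamental groups, say of degree $r'$. Choose a connected \'etale cover $Y''\to Y'$ of degree $s$. Then $Z=X\times_{Y'}Y''$ is connected. Write
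\[\delta\colon Z\to X,\qquad\beta\colon Z\to Y'',\qquad\pi\colon Y''\to Y\]
for the natural maps. If $L$ is a general line bundle of the prescribed degree on $Z$, then $V=\delta_*L$ has rank $s$ and that same degree, and $\alpha_*V=\pi_*\beta_*L$. The conclusions of the theorem are open conditions on the irreducible stack of bundles of given rank and degree. It therefore suffices to prove them for this $V$.

The cover $\beta$ has degree $r'$, and its constant is
\[q_0(\beta)=\frac{sb}{s(2g-2)+2}\leq q.\]
The denominator of $\mu(\beta_*L)$ is $r'/\gcd(r',\chi(V))$, which divides $w$. Under the hypothesis of (3), we have $(w-1)q_0(\beta)<1$.

The map $\pi$ is \'etale of degree $sr/r'\geq s$. So $\pi_*$ preserves degrees and multiplies ranks by $sr/r'$. It also preserves semistability, as one sees by pulling back to a Galois closure, and hence it preserves Harder--Narasimhan filtrations. All three statements for $\alpha_*V$ now follow from those proved above for $\beta_*L$.
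\end{proof}

\section{Proof of Theorem \ref{thm:first}}

We use the notation of \S\ref{sec:raynaud}, and fix an even integer $m\geq12$. Let $\tau$ be the involution $(y,u)\mapsto(y,\iota(y)-u)$ of $Y\times A$. Set
\[B=\O_A(m\Theta)\otimes P,\qquad M=B\otimes p^*\O_Y(y_0),\qquad M'=\tau^*B,\qquad R=p_*B.\]
By Lemma \ref{lem:raynaud}, the bundle $R$ is semistable of rank $m^2$ and slope $-2/m$. We have $p_*M=R(y_0)$ and $p_*M'\simeq R$.

\begin{prop}\label{prop:vanish}
The multiplication map
\[H^0(Y,\,p_*M\otimes p_*M'\otimes\omega_Y)\to H^0(Y\times A,\,M\otimes M'\otimes p^*\omega_Y)\]
is zero.
\end{prop}

\begin{proof}
On $Y\times A\times A$, consider the tensor product of $\omega_Y(y_0)$ and the two pullbacks of $B$. By the K\"unneth formula, the source is the space of sections of this line bundle. The multiplication map is restriction to the subvariety
\[\{(y,u,u'):u+u'=\iota(y)\}\simeq Y\times A.\]
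Let $(y,u,u')$ be a point of this subvariety. On the curve $Y\times\{(u,u')\}$, our line bundle is $\omega_Y(y_0)\otimes u\otimes u'\simeq\omega_Y(y)$. Every section of $\omega_Y(y)$ vanishes at $y$. So every section of our line bundle vanishes at $(y,u,u')$.
\end{proof}

We now construct the cover. By \eqref{eq:type}, we have $P\equiv[1,0]+[0,1]-[1,1]$, so $\tau^*P\equiv[1,0]+[1,-1]-[2,-1]$ has type $(0,-1,-4)$. Also $\tau^*\Theta=[1,-1]$ has type $(1,1,2)$. Thus $M'$ has type $(m,m-1,2m-4)$, and $M\otimes M'$ has type $(2m,m,2m-3)$. We can therefore write
\[M\otimes M'\simeq B_1\otimes B_2,\qquad\text{where }B_i\text{ has type }(m,m/2,m-i).\]
The slope of $p_*B_i$ is $m/2-i>3$, so $B_i$ is ample and globally generated by Lemma \ref{lem:raynaud}.

The restrictions of $M\otimes B_i^{-1}$ to the fibers of $p$ trace out a subset of dimension at most one in the surface $\Pic^0A$. Replace $(B_1,B_2)$ by $(B_1\otimes\xi,B_2\otimes\xi^{-1})$ for a general $\xi\in\Pic^0A$. Then both of these subsets miss the origin. A nontrivial element of $\Pic^0A$ has no cohomology, and $M'\otimes B_i^{-1}$ is the inverse of $M\otimes B_{3-i}^{-1}$. Hence
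\begin{equation}\label{eq:acyclic}
Rp_*(M\otimes B_i^{-1})=Rp_*(M'\otimes B_i^{-1})=0\qquad(i=1,2).
\end{equation}

Let $X$ be the intersection of general members of $|B_1|$ and $|B_2|$. It is a smooth curve by Bertini's theorem, and it is connected by ampleness. The projection $\alpha\colon X\to Y$ has degree $r=(m\Theta)^2=2m^2$. Put $L=M|_X$ and $L'=M'|_X$. By adjunction,
\[\omega_{X/Y}\simeq(B_1\otimes B_2)|_X\simeq L\otimes L',\qquad\text{so that}\qquad\alpha_*L'\simeq(\alpha_*L)^\vee.\]
To compute $b$, write $B_i\equiv T+(m/2-i)f$ with $T=\frac1m[-m/2,m]$. We have $T^3=0$ and $T^2\cdot f=r$, so
\[b=(B_1+B_2)\cdot B_1\cdot B_2=3r(m-3).\]

\begin{proof}[Proof of Theorem \ref{thm:first}]
Tensoring the Koszul resolution of $X$ with $M$ gives
\[0\to M'^{-1}\to(M\otimes B_1^{-1})\oplus(M\otimes B_2^{-1})\to M\to L\to0.\]
By relative duality, the only nonzero direct image of $M'^{-1}$ is $R^2p_*M'^{-1}\simeq R^\vee$. Using \eqref{eq:acyclic}, we obtain an exact sequence
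\[0\to p_*M\to\alpha_*L\to R^\vee\to0.\]
This proves (1), with $F=p_*M=R(y_0)$ and $Q\simeq R^\vee$.

Exchanging $M$ and $M'$ gives in the same way
\[0\to p_*M'\to\alpha_*L'\to F^\vee\to0.\]
The outer terms are semistable, of slopes $-2/m>-1+2/m$, so this is the Harder--Narasimhan filtration of $(\alpha_*L)^\vee$. By uniqueness of that filtration, the subbundle $Q^\vee\subset\alpha_*L'$ is $p_*M'$.

The obstruction to extending $F$ along a first-order deformation of $L$ is given by the composite
\[H^1(X,\O_X)\to H^1\bigl(Y,(\alpha_*L)^\vee\otimes\alpha_*L\bigr)\to H^1(Y,F^\vee\otimes Q).\]
By \S\ref{sec:basic}, its Serre dual is the multiplication map
\begin{equation}\label{eq:mult}
H^0(Y,F\otimes Q^\vee\otimes\omega_Y)\to H^0(X,L\otimes L'\otimes\alpha^*\omega_Y)=H^0(X,\omega_X).
\end{equation}
Since $F=p_*M$ and $Q^\vee=p_*M'$, this is the map of Proposition \ref{prop:vanish} followed by restriction to $X$. It is therefore zero, which proves (2).

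Finally, $\mu(\alpha_*L)=1/2$, so $w=2$. Since $b\leq2g-2$, Theorem \ref{thm:main}(3) gives (3).
\end{proof}

\begin{rem}\label{rem:gap}
For any cover of any curve, let $F\subset\alpha_*L$ be a nonzero proper subbundle with quotient $Q$. Suppose that $F$ and $Q$ are semistable with $\mu(F)-\mu(Q)>1$. Then $F\otimes Q^\vee\otimes\omega_Y$ is semistable of slope greater than $2h-1$, hence globally generated. A product of nonzero local sections of line bundles on $X$ is nonzero, so the map \eqref{eq:mult} does not vanish. Thus the gap in Theorem \ref{thm:first} cannot exceed $1$. The same bound appears for isomonodromic deformations in \cite{ll}.
\end{rem}

\end{document}
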